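\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A gauge-free proof of global well-posedness\\ for Schr\"odinger maps with small Besov norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Dodson's theorem that the Schr\"odinger map equation from $\R^d$ to $S^2$, $d\ge3$, is globally well posed for data small in $\dot B^{d/2}_{2,\infty}$. The vector $\nabla\phi-i\,\phi\times\nabla\phi$ solves a constant-coefficient Schr\"odinger equation whose only derivative nonlinearity is the divergence of a field normal to the sphere. Orthogonality makes this term harmless in the bilinear virial identity, so no frame or gauge is needed. The proof also improves the theorem: the smallness threshold depends only on $d$, and this one threshold gives uniform-in-time bounds for all higher Sobolev norms.
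\end{abstract}

\section{Introduction}

We study
\begin{equation}\label{SM}
\partial_t\phi=\phi\times\Delta\phi,\qquad \phi(0)=\phi_0,\qquad \phi:\R\times\R^d\to S^2\subset\R^3 .
\end{equation}
Fix $Q\in S^2$. Let $H^\infty=\bigcap_nH^n$, and let $H^\infty_Q$ be the set of $S^2$-valued maps in $Q+H^\infty$.

Fix a smooth radial $\chi$ with $0\le\chi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. The letters $\lambda,\mu,\nu$ range over $2^{\mathbb Z}$. Put
\[
f_{\le\lambda}=\chi(D/\lambda)f,\qquad f_{>\lambda}=f-f_{\le\lambda},\qquad f_\lambda=P_\lambda f=f_{\le\lambda}-f_{\le\lambda/2},
\]
\[
\|f\|_B=\sup_\lambda\lambda^{d/2}\|f_\lambda\|_2,\qquad s_c=\frac d2-1,\qquad X^\sigma=\dot H^{s_c}\cap\dot H^\sigma .
\]
Thus $B=\dot B^{d/2}_{2,\infty}$ and $\|f\|_B\lesssim\|f\|_{\dot H^{d/2}}$. We regard $\dot H^{s_c}$ as a subspace of $L^d$, and we omit the constant $Q$ inside homogeneous norms of positive order.

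\subsection*{Previous results}

Ionescu and Kenig \cite{IK} and Bejenaru \cite{B08} proved global well-posedness for $d\ge3$ and data small in $\dot B^{d/2}_{2,1}$. Bejenaru \cite{B26} recently gave another proof, using a new resolution space. Data small in $\dot H^{d/2}$ were treated by Bejenaru, Ionescu and Kenig \cite{BIK} for $d\ge4$, in the Coulomb gauge, and by the same authors with Tataru \cite{BIKT} for $d\ge2$, in the caloric gauge. The paper \cite{BIKT} also proves uniform $H^\sigma$ bounds and a continuous extension of the flow to $Q+X^\sigma$ for $d/2\le\sigma\le\sigma_1$, with a threshold depending on $\sigma_1$.

Dodson \cite[Theorem 1.3]{D17} extended these conclusions, for $d\ge3$, to data with
\[
\|\phi_0\|_B\le\varepsilon\big(d,\|\phi_0\|_{\dot H^{d/2}}\big).
\]
His argument is the simplest we know for this theorem. It replaces the function spaces of \cite{BIK,BIKT} by bilinear virial estimates in the Coulomb gauge. For related results when $d=2$, in the caloric gauge, see Smith \cite{Sm} and Dodson and Marzuola \cite{DM}.

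\subsection*{The result}

\begin{theorem}\label{main}
Let $d\ge3$. There is $\varepsilon=\varepsilon(d)>0$ with the following properties.
\begin{enumerate}
\item[(a)] If $\phi_0\in H^\infty_Q$ and $\|\phi_0\|_B\le\varepsilon$, then \eqref{SM} has a unique solution $\phi=S\phi_0\in C(\R;H_Q^\infty)$. It conserves $\|\phi-Q\|_2$ and $\|\nabla\phi\|_2$, and
\[
\sup_t\|\phi(t)\|_B\le C_d\|\phi_0\|_B,\qquad
\sup_t\|\phi(t)\|_{\dot H^\sigma}\le C_{d,\sigma}\|\phi_0\|_{\dot H^\sigma}\quad\text{for every }\sigma\ge\tfrac32 .
\]
\item[(b)] Any two such solutions satisfy
$\sup_t\|\phi(t)-\tilde\phi(t)\|_{\dot H^{s_c}}\le C_d\|\phi_0-\tilde\phi_0\|_{\dot H^{s_c}}$.
\item[(c)] For every $\sigma\ge d/2$, the map $S$ extends to a continuous map
\[
\{f\in Q+X^\sigma:\ |f|=1\text{ a.e.},\ \|f\|_B\le\varepsilon\}\longrightarrow Q+C_b(\R;X^\sigma),
\]
where $C_b$ carries the supremum norm in time.
\end{enumerate}
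\end{theorem}

Part (a) gives $\sup_t\|\phi(t)-Q\|_{H^\sigma}\le C_{d,\sigma}\|\phi_0-Q\|_{H^\sigma}$ for all integers $\sigma\ge0$ and all real $\sigma\ge d/2$. So Theorem \ref{main} contains all of \cite[Theorem 1.3]{D17}. In addition, $\varepsilon$ and the constants do not depend on $\|\phi_0\|_{\dot H^{d/2}}$, and $\varepsilon$ does not depend on $\sigma$.

\subsection*{What is new in the proof}

The proofs in \cite{BIK,BIKT,D17} express $\nabla\phi$ in a moving frame. One has to construct the frame, fix a gauge, and transfer Sobolev norms between the map and the frame coordinates. The resulting equation has nonlocal potentials $A$ and $A_0$. In \cite{D17} the terms $A\cdot\nabla\psi$, $A_0\psi$ and $|A|^2\psi$ each need their own frequency analysis, and the magnetic term needs a further argument inside the virial identity.

We remove these steps by using the explicit unknown $\Psi=\nabla\phi-i\,\phi\times\nabla\phi$, whose real part is $\nabla\phi$. It solves a flat Schr\"odinger equation with a local, polynomial nonlinearity (Lemma \ref{eqn}). The virial identity sees the nonlinearity only through its pointwise inner product with the solution (Lemma \ref{bil}). One commutator identity bounds that inner product (Lemma \ref{non}). All the bounds in (a) then follow from one inequality for one sequence of numbers, namely \eqref{key}. The same three lemmas give the dependence on the data, for which no argument is written out in \cite{D17}. To our knowledge this use of $\Psi$, in Lemmas \ref{eqn} and \ref{non}, is new.

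The other ideas are known. Lemma \ref{bil} is Bourgain's bilinear estimate \cite{Bo}, proved by the method of Planchon and Vega \cite{PV}, which builds on the interaction Morawetz estimate \cite{CKSTT}. That method was applied to Schr\"odinger maps in \cite{Sm,D12,D17}. We take suprema over translations as in \cite{IT,TZ}. Tao \cite{Tao} used the near-tangency of Littlewood--Paley pieces for wave maps, and Tu and Zhou \cite{TZ} use it in a subcritical local theory for Schr\"odinger maps on tori. Estimating differences along a path of data follows \cite{Tat,BIKT}. Smoothing and then projecting to the sphere is the device of \cite{SU}.

\subsection*{Conventions and classical facts}

Implicit constants depend only on $d$ unless indicated. Repeated indices are summed. The dot product on $\C^n$ is bilinear. Space-time norms are taken over $[0,T]\times\R^d$, and \emph{smooth} means of class $C^1([0,T];H^\infty)$ for functions of $(t,x)$. It suffices to consider $t\ge0$, because $-\phi(-t)$ also solves the equation, with $-Q$ in place of $Q$.

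Besides textbook inequalities, we use only classical local existence for smooth data \cite{SSB,DW,McG,KLPST}, as do \cite{BIK,BIKT,D17}:
\begin{quote}
There is an integer $n_0=n_0(d)\ge2$ such that, for every $\phi_0\in H^\infty_Q$, problem \eqref{SM} has a solution in $C([-T,T];H^\infty_Q)$, where $T>0$ depends only on an upper bound for $\|\phi_0-Q\|_{H^{n_0}}$.
\end{quote}
Pairing $\partial_t\phi=\partial_j(\phi\times\partial_j\phi)$ with $\phi-Q$ and with $\Delta\phi$ gives the two conservation laws. The difference $w=\tilde\phi-\phi$ of two such solutions satisfies $\partial_tw=\phi\times\Delta w+w\times\Delta\tilde\phi$. Integrating by parts,
\begin{equation}\label{H1}
\frac12\frac d{dt}\|w\|_{H^1}^2=\int\partial_jw\cdot\big(w\times\partial_j(\Delta\tilde\phi-\phi)\big)\,dx
\lesssim\big(\|\nabla\phi\|_\infty+\|\nabla^3\tilde\phi\|_\infty\big)\|w\|_{H^1}^2 .
\end{equation}
In particular, solutions are unique.

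\section{A flat Schr\"odinger equation}

Let $\phi\in C([0,T];H_Q^\infty)$ solve \eqref{SM}. The linearized operator is
\[
Lv=\partial_tv-\phi\times\Delta v-v\times\Delta\phi .
\]
An $\R^3$-valued field $v$ is \emph{tangent} if $\phi\cdot v=0$. The fields $v=\partial_j\phi$ are tangent and satisfy $Lv=0$. Only these are needed for part (a).

\begin{lemma}\label{eqn}
Let $v$ be smooth and tangent. Put $Z=v-i\,\phi\times v$ and $G=iLv+\phi\times Lv$. Then $\phi\cdot Z=0$ and
\begin{equation}\label{Z}
(i\partial_t+\Delta)Z=-2\,\partial_j\big((Z\cdot\partial_j\phi)\,\phi\big)+R+G,\qquad
R=2(v\cdot\partial_j\phi)\partial_j\phi-|\nabla\phi|^2v .
\end{equation}
\end{lemma}

\begin{proof}
Let $v^*=\phi\times v$. The cross product of two tangent vectors is normal, so $v\times\partial_j\phi=(v^*\cdot\partial_j\phi)\phi$. By the Leibniz rule,
\[
\partial_tv-\Delta v^*=2\partial_j(v\times\partial_j\phi)+Lv=2\partial_j\big((v^*\cdot\partial_j\phi)\phi\big)+Lv .
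\]
Next expand the triple products in $\partial_tv^*$, using $\phi\cdot\Delta\phi=-|\nabla\phi|^2$:
\begin{align*}
\partial_tv^*&=(\phi\times\Delta\phi)\times v+\phi\times(\phi\times\Delta v+v\times\Delta\phi+Lv)\\
&=-\Delta v+(\phi\cdot\Delta v-v\cdot\Delta\phi)\phi-|\nabla\phi|^2v+\phi\times Lv .
\end{align*}
Here $\phi\cdot\Delta v-v\cdot\Delta\phi=\partial_j(\phi\cdot\partial_jv-v\cdot\partial_j\phi)=-2\partial_j(v\cdot\partial_j\phi)$. Hence
\[
\partial_tv^*+\Delta v=-2\partial_j\big((v\cdot\partial_j\phi)\phi\big)+R+\phi\times Lv .
\]
Finally, $(i\partial_t+\Delta)Z=(\partial_tv^*+\Delta v)+i(\partial_tv-\Delta v^*)$.
\end{proof}

\section{The bilinear estimate}

Write $u^h(t,x)=u(t,x-h)$. For vector-valued $u,w$ define
\[
\M(u,w)=\sup_{h\in\R^d}\big\|\,|u|\,|w^h|\,\big\|_{L^2_{t,x}} .
\]
This quantity is symmetric, and it is a translation-invariant seminorm in each argument. By Minkowski's inequality, convolution in $x$ obeys
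\begin{equation}\label{conv}
\M(k*u,w)\le\|k\|_1\,\M(u,w).
\end{equation}

A smooth $\C^n$-valued function $u$ has \emph{frequency $\lambda$} if its spatial Fourier transform is supported in $\lambda/2\le|\xi|\le2\lambda$. For such $u$ put
\begin{equation}\label{size}
[u]_\lambda^2=\|u(0)\|_2^2+\sup_{h\in\R^d}\frac{\big\|\,\overline{u^h}\cdot(i\partial_t+\Delta)u\,\big\|_{L^1_{t,x}}}{1+\lambda|h|}<\infty .
\end{equation}
We drop the subscript when it is clear. It is essential that the dot product in \eqref{size} is taken before the absolute value.

\begin{lemma}\label{bil}
If $u$ has frequency $\lambda$ and $w$ has frequency $\mu\le\lambda$, then
\[
\|u\|_{L^\infty_tL^2_x}\lesssim[u],\qquad \M(u,w)\lesssim(\mu/\lambda)^{1/2}\mu^{s_c}\,[u]\,[w].
\]
\end{lemma}

\begin{proof}
Let $F=(i\partial_t+\Delta)u$. Fix a unit vector $\omega$ and put $\partial=\omega\cdot\nabla$. The mass and momentum identities are
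\begin{align*}
\partial_t|u|^2&=-2\partial_j\Im(\bar u\cdot\partial_ju)+2\Im(\bar u\cdot F),\\
\partial_t\Im(\bar u\cdot\partial u)&=\tfrac12\partial\Delta|u|^2-2\partial_j\Re(\partial_j\bar u\cdot\partial u)+\Re(\bar F\cdot\partial u-\bar u\cdot\partial F).
\end{align*}
The first gives the $L^\infty_tL^2_x$ bound. For the bilinear bound, rescale so that $\lambda=1$. For scalar Schwartz functions $k,k'$, definition \eqref{size} gives
\begin{equation}\label{stab}
\big\|\overline{(k*u)^h}\cdot(k'*F)\big\|_{L^1_{t,x}}\lesssim_{k,k'}(1+|h|)[u]^2 .
\end{equation}
At frequency $1$, both the identity and $\partial$ are such convolutions. So the last term in the momentum identity is $O([u]^2)$ in $L^1_{t,x}$.

Let $m_u,p_u,e_u$ be the integrals of $|u|^2$, $\Im(\bar u\cdot\partial u)$, $|\partial u|^2$ over the hyperplane $x\cdot\omega=r$, and likewise for $w$. They and all their $r$-derivatives, denoted by primes, are bounded and integrable in $r$. By Cauchy--Schwarz,
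\begin{equation}\label{CS}
p^2\le me,\qquad (m')^2\le4me .
\end{equation}
The identities above give
\[
\partial_tm_w=-2p_w'+\alpha,\qquad \partial_tp_u=\tfrac12m_u'''-2e_u'+\beta,\qquad
\|\alpha\|_{L^1_{t,r}}\lesssim[w]^2,\quad\|\beta\|_{L^1_{t,r}}\lesssim[u]^2 .
\]
The functional $V(t)=\iint_{r_1<r_2}m_w(t,r_1)\,p_u(t,r_2)\,dr_1dr_2$ is $O([u]^2[w]^2)$, and so are the contributions of $\alpha$ and $\beta$ to $\int_0^T\partial_tV\,dt$. Integrating the other terms by parts yields
\begin{equation}\label{vir}
\int_0^T\!\!\int_\R\big(e_um_w-p_up_w+\tfrac14m_u'm_w'\big)\,dr\,dt\lesssim[u]^2[w]^2 .
\end{equation}

\emph{Separated frequencies.} By a partition of unity in frequency and \eqref{stab}, we may assume that $|\xi\cdot\omega|\gtrsim1$ on the Fourier support of $u$, for a coordinate vector $\omega$. Put
\[
\I(u,w)=\sup_h\Big(\int_0^T\!\!\int_\R m_u\,m_{w^h}\,dr\,dt\Big)^{1/2}<\infty .
\]
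The quantity under the supremum is the $L^2$ norm of $|u(t,r\omega+y)|\,|w^h(t,r\omega+y')|$ in $t$, $r$ and $y,y'\in\omega^\perp$. So $\I$ also obeys \eqref{conv}, in each argument. By \eqref{CS},
\[
|p_up_w|+\tfrac14|m_u'm_w'|\le\tfrac12e_um_w+2m_ue_w .
\]
Now $u=k*\partial u$ and $\partial w=k'*w$ with $\|k\|_1\lesssim1$ and $\|k'\|_1\lesssim\mu$. Applying \eqref{vir} to all translates of $w$, we get
\[
\I(u,w)\lesssim\I(\partial u,w)\lesssim[u][w]+\I(u,\partial w)\lesssim[u][w]+\mu\,\I(u,w).
\]
If $\mu\le\mu_0(d)$, the last term is absorbed. Bernstein's inequality on each hyperplane gives $\M(u,w)\lesssim\mu^{(d-1)/2}\I(u,w)$, which proves the claim in this case.

\emph{Comparable frequencies.} Take $w=u$ in \eqref{vir}. By \eqref{CS}, $\|m_u'\|_{L^2_{t,r}}^2\lesssim[u]^4$. The Fourier transform of $m_u$ in $r$ is $\tau\mapsto\widehat{|u|^2}(\tau\omega)$. Integrating over $\omega$ and using polar coordinates gives
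\[
\int_0^T\!\!\int_{\R^d}|\xi|^{3-d}\,\big|\widehat{|u|^2}(t,\xi)\big|^2\,d\xi\,dt\lesssim[u]^4 .
\]
Since $d\ge3$ and $|\xi|\le4$ on the support, $\|u\|_{L^4_{t,x}}\lesssim[u]$. By scaling, $\|w\|_{L^4_{t,x}}\lesssim\mu^{s_c/2}[w]$. H\"older's inequality now proves the claim for $\mu_0<\mu\le1$.
\end{proof}

\section{The nonlinear estimate}

\begin{lemma}\label{non}
In the setting of Lemma \ref{eqn},
\[
[Z_\lambda]\lesssim\|Z_\lambda(0)\|_2+N_\lambda+\|G_\lambda\|_{L^1_tL^2_x},\qquad
N_\lambda=\M(\nabla\phi,Z_{>\lambda/16})+\M(\nabla\phi_{>\lambda/16},Z).
\]
\end{lemma}

\begin{proof}
All terms scale alike, so take $\lambda=1$. Write $N=N_1$, $f_\lo=f_{\le1/16}$ and $f_\hi=f_{>1/16}$. Let $k$ be the kernel of $P_1$, and put $z=P_1Z=k*Z_\hi$. A product of at most three low factors has Fourier support in $|\xi|\le3/8$, so $P_1$ annihilates it. Set
\[
W=|\nabla\phi|\,|Z_\hi|+\big(|\nabla\phi_\hi|+|\phi_\hi|\big)|Z_\lo| .
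\]
We have $\phi_\hi=\sum_{\nu\ge1/16}(P_\nu\Delta^{-1}\partial_j)\,\partial_j\phi_\hi$, and the kernel of $P_\nu\Delta^{-1}\partial_j$ is $O(\nu^{-1})$ in $L^1$. So \eqref{conv} gives
\begin{equation}\label{W}
\|W\|_{L^2_{t,x}}+\M(\nabla\phi,z)+\M(\nabla\phi_\lo,z)\lesssim N .
\end{equation}

\emph{The field $z$ is almost tangent.} Since $\phi\cdot Z=0$, we have $P_1(\phi\cdot Z_\hi)=-P_1(\phi_\hi\cdot Z_\lo)$. Therefore
\[
\phi^h\cdot z=\int k(y)\,(\phi^h-\phi^y)\cdot Z_\hi^y\,dy-P_1(\phi_\hi\cdot Z_\lo).
\]
The function $|\phi^h-\phi^y|$ is at most $|h-y|$ times an average of translates of $|\nabla\phi|$. Hence
\begin{equation}\label{tan}
\|\phi^h\cdot z\|_{L^2_{t,x}}\lesssim(1+|h|)N .
\end{equation}

\emph{The forcing term.} Split $Z\cdot\partial_j\phi=q_j+q_j^\circ$, where $q^\circ_j=Z_\lo\cdot\partial_j\phi_\lo$. Let $R^\circ$ be the expression $R$ with $\phi,v$ replaced by $\phi_\lo,v_\lo$. Apply $P_1$ to \eqref{Z} and discard the products of three low factors:
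\[
(i\partial_t+\Delta)z=-2\,\partial_jk*(q_j\phi)-2\,\partial_jk*(q_j^\circ\phi_\hi)+k*(R-R^\circ)+P_1G .
\]
Since $v_\hi=\Re Z_\hi$ and $v_\lo=\Re Z_\lo$, we have pointwise
\[
|q_j|\lesssim W,\qquad |q_j^\circ\phi_\hi|+|R-R^\circ|\lesssim\big(|\nabla\phi|+|\nabla\phi_\lo|\big)W .
\]
Take the dot product with $\overline{z^h}$ and estimate in $L^1_{t,x}$. By \eqref{tan}, the first term contributes at most
\[
C\int|\nabla k(y)|\,\|W\|_{L^2_{t,x}}\|\phi^y\cdot z^h\|_{L^2_{t,x}}\,dy\lesssim(1+|h|)N^2 .
\]
The next two terms contribute $O(N^2)$, by Cauchy--Schwarz and \eqref{W}. For the last term use $\|z\|_{L^\infty_tL^2_x}\lesssim[z]$. Thus
$[z]^2\lesssim\|z(0)\|_2^2+N^2+[z]\,\|P_1G\|_{L^1_tL^2_x}$, and the lemma follows.
\end{proof}

\section{Three fixed-time inequalities}

This section is standard, and we include the proofs for completeness. Suppose that nonnegative sequences satisfy
\begin{equation}\label{Y}
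x_\lambda\lesssim\sum_\mu\min\{1,(\mu/\lambda)^n\}\,y_\mu ,\qquad 0<s<n .
\end{equation}
Then $(\lambda^sx_\lambda)$ is dominated by the convolution of $(\mu^sy_\mu)$ with a summable sequence on $2^{\mathbb Z}$. So $\ell^2$ and $\ell^\infty$ bounds pass from $(\mu^sy_\mu)$ to $(\lambda^sx_\lambda)$. For an $\ell^2$-bounded family, uniform smallness of the high-frequency $\ell^2$ tails passes as well. We refer to these facts as \emph{Young's inequality}.

\begin{lemma}\label{stat}
Let $A$ be a $C^\infty$ matrix-valued function on $\R^3$, and let $f\in Q+H^\infty$ with $|f|\le2$. Then, for every integer $n\ge1$ and every $w\in H^\infty$,
\begin{gather}
\|P_\lambda(A(f)\nabla f)\|_2\lesssim_{A,n}\sum_\mu\min\{1,(\mu/\lambda)^n\}\,\mu\|f_\mu\|_2,\label{mos}\\
\|A(f)w\|_{\dot H^{s_c}}\lesssim_A(1+\|f\|_B)\|w\|_{\dot H^{s_c}} .\label{mul}
\end{gather}
If instead $f\in Q+X^{d/2}$ and $|f|=1$ a.e., then for all $\lambda$ and $x$,
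\begin{equation}\label{near}
\big|\,|f_{\le\lambda}(x)|-1\big|\lesssim\|f\|_B .
\end{equation}
\end{lemma}

\begin{proof}
Let $g=f_{\le\lambda}$, so that $\|g\|_\infty\lesssim1$ and $\|\nabla g\|_\infty\lesssim\lambda$. Then
\[
\|A(f)\nabla f-A(g)\nabla g\|_2\lesssim_A\|\nabla f_{>\lambda}\|_2+\lambda\|f_{>\lambda}\|_2 .
\]
The Gagliardo--Nirenberg inequality gives $\|\nabla^jg\|_{2(n+1)/j}\lesssim_n\|\nabla^{n+1}g\|_2^{j/(n+1)}$ for $1\le j\le n+1$. By the chain rule and H\"older's inequality,
\[
\|P_\lambda(A(g)\nabla g)\|_2\lesssim_n\lambda^{-n}\|\nabla^n(A(g)\nabla g)\|_2\lesssim_{A,n}\lambda^{-n}\|\nabla^{n+1}g\|_2 .
\]
This proves \eqref{mos}. Applying it to $\nabla(A(f))=A'(f)\nabla f$ and using Young's inequality with $s=s_c$ gives
\begin{equation}\label{mosB}
\|A(f)\|_B\lesssim_A\|f\|_B .
\end{equation}

Put $a=A(f)$. Since $P_\lambda(aw)=P_\lambda(a\,w_{>\lambda/16}+a_{>\lambda/16}\,w_{\le\lambda/16})$, Bernstein's inequality gives
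\[
\|P_\lambda(aw)\|_2\lesssim(\|a\|_\infty+\|a\|_B)\sum_\mu\min\{1,(\mu/\lambda)^{d/2}\}\|w_\mu\|_2 .
\]
As $0<s_c<d/2$, this proves \eqref{mul}.

Finally, the left side of \eqref{near} is at most the average of $|f_{\le\lambda}(x)-f(y)|$ over $|y-x|\le1/\lambda$. That average is $\lesssim\lambda^{-1}\|\nabla f_{\le\lambda}\|_\infty+\lambda^{d/2}\|f_{>\lambda}\|_2\lesssim\|f\|_B$.
\end{proof}

\section{Proof of Theorem \ref{main}(a)}\label{secA}

Let $\phi\in C([0,T];H_Q^\infty)$ be a nonconstant solution with $\eta=\|\phi_0\|_B\le\varepsilon_1$, where $\varepsilon_1=\varepsilon_1(d)\le1$ is small. Put
\[
\Psi=(\partial_j\phi-i\,\phi\times\partial_j\phi)_{j=1}^d,\qquad a_\lambda=\|\Psi_\lambda(0)\|_2,\qquad b_\lambda=[\Psi_\lambda].
\]
Since $\nabla\phi=\Re\Psi$, we have $\|\nabla\phi_\lambda\|_{L^\infty_tL^2_x}\lesssim b_\lambda$. By \eqref{mos} and Young's inequality,
\begin{equation}\label{data}
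\sup_\lambda\lambda^{s_c}a_\lambda\lesssim\eta,\qquad\|\lambda^sa_\lambda\|_{\ell^2}\lesssim_s\|\phi_0\|_{\dot H^{s+1}}\quad(s>0).
\end{equation}
Apply Lemma \ref{non} to each $v=\partial_j\phi$. Then $G=0$, and $N_\lambda$ is at most twice the sum of $\M(\Psi_\mu,\Psi_\nu)$ over the pairs with $\max(\mu,\nu)\ge\lambda/8$. Lemma \ref{bil} gives
\begin{equation}\label{key}
b_\lambda\lesssim a_\lambda+\sum_{\nu\ge\lambda/8}\gamma_\nu b_\nu,\qquad
\gamma_\nu=\sum_{\mu\le\nu}(\mu/\nu)^{1/2}\mu^{s_c}b_\mu .
\end{equation}

\emph{The Besov norm.} Let $K(T)=\sup_\lambda\lambda^{s_c}b_\lambda$. This is continuous in $T$, because each $\lambda^{2s_c}b_\lambda^2$ is Lipschitz in $T$ with constant $\lesssim\sup_t\|\Psi\|_{\dot H^{s_c}}\|(i\partial_t+\Delta)\Psi\|_{\dot H^{s_c}}$. Since $s_c>0$, \eqref{data} and \eqref{key} give $K(0)\lesssim\eta$ and $K\lesssim\eta+K^2$. For small $\varepsilon_1$, continuity yields
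\begin{equation}\label{crit}
\sup_t\|\phi(t)\|_B+\sup_\lambda\lambda^{s_c}b_\lambda+\sup_\nu\gamma_\nu\lesssim\eta .
\end{equation}

\emph{Sobolev norms.} For $s\ge1/2$ and real $\Lambda\ge0$ put
\[
E_s(\Lambda)=\Big(\sum_{\lambda\ge\Lambda}\lambda^{2s}b_\lambda^2\Big)^{1/2},\qquad
E^0_s(\Lambda)=\Big(\sum_{\lambda\ge\Lambda}\lambda^{2s}a_\lambda^2\Big)^{1/2}.
\]
These are finite because $\Psi$ is smooth. By \eqref{key} and Young's inequality,
\[
E_s(\Lambda)\lesssim E_s^0(\Lambda)+8^s\Big(\sup_{\nu\ge\Lambda/8}\gamma_\nu\Big)E_s(\Lambda/8).
\]
Whenever the supremum is at most a small multiple of $8^{-s}$, this becomes
\begin{equation}\label{tail}
E_s(\Lambda)\le CE_s^0(\Lambda)+\tfrac12E_s(\Lambda/8).
\end{equation}

Suppose first that $1/2\le s\le s_c+1$. For small $\varepsilon_1(d)$, \eqref{crit} gives \eqref{tail} for all $\Lambda$. Taking $\Lambda=0$, we obtain
\begin{equation}\label{sob}
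\sup_t\|\phi(t)\|_{\dot H^{s+1}}\lesssim_sE_s(0)\lesssim_s\|\phi_0\|_{\dot H^{s+1}} .
\end{equation}

Now let $s>s_c+1$, and define $\rho$ by $\|\phi_0\|_{\dot H^{s+1}}=\rho^{s-s_c}$. Then
\[
\lambda^{d/2}\|P_\lambda\phi_0\|_2\lesssim_s\min\{1,(\rho/\lambda)^{s-s_c}\},
\qquad\text{so}\qquad\|\phi_0\|_{\dot H^{d/2+1/4}}\lesssim_s\rho^{1/4}.
\]
By \eqref{sob} with exponent $s_c+1/4$, we get $\mu^{s_c}b_\mu\lesssim_s(\rho/\mu)^{1/4}$, and hence $\gamma_\nu\lesssim_s(\rho/\nu)^{1/4}$. So \eqref{tail} holds for all $\Lambda\ge\Lambda_0=C_s\rho$, with no further condition on $\varepsilon_1$. Using \eqref{crit} for the frequencies below $\Lambda_0$,
\[
E_s(0)\le C\Lambda_0^{s-s_c}+E_s(\Lambda_0)\le C\Lambda_0^{s-s_c}+CE^0_s(0)+\tfrac12E_s(0).
\]
Thus \eqref{sob} holds for these $s$ too.

None of these bounds depends on $T$. With $L^2$ conservation they control $\|\phi(t)-Q\|_{H^{n_0}}$, so the local solution extends to all times. This proves (a) for any $\varepsilon\le\varepsilon_1$. \qed

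\section{Dependence on the data}

\subsection*{The linearized equation}

Let $\phi$ be as in Section \ref{secA}, let $v,Z,G$ be as in Lemma \ref{eqn}, and put $c_\nu=[Z_\nu]$. Lemma \ref{bil} and \eqref{crit} give
\[
\M(\nabla\phi_\mu,Z_\nu)\lesssim\eta\,c_\nu\min\{(\mu/\nu)^{1/2},(\nu/\mu)^{s_c+1/2}\}.
\]
Sum this over $\max(\mu,\nu)\ge\lambda/8$ and apply Lemma \ref{non}:
\[
c_\lambda\lesssim\|Z_\lambda(0)\|_2+\|G_\lambda\|_{L^1_tL^2_x}+\eta\sum_\nu\min\{1,(\nu/\lambda)^{s_c+1/2}\}\,c_\nu .
\]
Multiply by $\lambda^{s_c}$ and take $\ell^2$ norms, which are finite by smoothness. After decreasing $\varepsilon_1(d)$, Young's inequality lets us absorb the last term. By Minkowski's inequality and \eqref{mul}, every smooth tangent field satisfies
\begin{equation}\label{lin}
\|v\|_{L^\infty_t\dot H^{s_c}}\lesssim\|v(0)\|_{\dot H^{s_c}}+\|Lv\|_{L^1_t\dot H^{s_c}} .
\end{equation}

\subsection*{Proof of Theorem \ref{main}(b)}

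Fix $\pi\in C_c^\infty(\R^3;\R^3)$ with $\pi(y)=y/|y|$ for $1/2\le|y|\le2$. Call $f\in Q+H^\infty$ \emph{admissible} if $1/2\le|f|\le2$ and $\|f\|_B\le\varepsilon_2$. Using \eqref{mosB}, we choose $\varepsilon_2=\varepsilon_2(d)\le\varepsilon_1$ so that $\|\pi(f)\|_B\le\varepsilon_1$ for admissible $f$. Then $S\pi(f)$ is defined. The fundamental theorem of calculus and \eqref{mul} give, for admissible $f$ and $g$,
\begin{equation}\label{pi}
\|\pi(f)-\pi(g)\|_{\dot H^{s_c}}\lesssim\|f-g\|_{\dot H^{s_c}} .
\end{equation}

\emph{Step 1: segments.} We claim that if every map on the segment $[f,g]$ is admissible, then
\begin{equation}\label{seg}
\sup_t\|S\pi(f)-S\pi(g)\|_{\dot H^{s_c}}\lesssim\|f-g\|_{\dot H^{s_c}} .
\end{equation}
Fix $T$ and cut the segment into $n$ equal parts. Let $\phi,\tilde\phi$ be the images under $S\pi$ of two adjacent division points, and put $w=\tilde\phi-\phi$. In this step, constants in $O(\cdot)$ may depend on $f$, $g$, $T$ and the Sobolev index, but not on $n$ or on the division points.

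By (a), $\phi-Q$ and $\tilde\phi-Q$ are $O(1)$ in every $H^m$. By \eqref{H1}, $w=O(n^{-1})$ in $H^1$ on $[0,T]$. By interpolation, $w=O(n^{-3/4})$ in every $H^m$. The equation for $w$ then gives the same bound for $\partial_tw$.

We have $Lw=w\times\Delta w$, and $|\phi+w|=1$ gives $\phi\cdot w=-\frac12|w|^2$. So $v=w+\frac12|w|^2\phi$ is tangent, and both $v-w$ and $Lv$ are $O(n^{-3/2})$ in every $H^m$. By \eqref{lin} and \eqref{pi},
\[
\|w\|_{L^\infty_t\dot H^{s_c}}\le\frac{C_d}n\|f-g\|_{\dot H^{s_c}}+O(n^{-3/2}).
\]
Sum over the $n$ parts, let $n\to\infty$, and then let $T\to\infty$. This proves \eqref{seg}.

\emph{Step 2: a polygonal path.} Let $f\ne g$ belong to $H_Q^\infty$, with $\|f\|_B,\|g\|_B\le2\varepsilon$. Put $\delta=\|f-g\|_{\dot H^{s_c}}$ and choose a dyadic $\lambda\sim\varepsilon/\delta$. For a large dyadic $\nu$, join $f$ to $g$ by the polygon with vertices
\[
f,\ f_{\le\nu},\ f_{\le\nu/2},\ \dots,\ f_{\le\lambda},\ g_{\le\lambda},\ \dots,\ g_{\le\nu/2},\ g_{\le\nu},\ g .
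\]
Every vertex has $B$ norm at most $2\varepsilon$, and has modulus $1+O(\varepsilon)$ by \eqref{near}. Every edge has length $O(\varepsilon)$ in $L^\infty$. Indeed, Bernstein's inequality gives
\[
\|f_\mu\|_\infty+\|g_\mu\|_\infty\lesssim\varepsilon,\qquad\|(f-g)_{\le\lambda}\|_\infty\lesssim\lambda\delta\lesssim\varepsilon,
\]
and $f_{>\nu},g_{>\nu}\to0$ uniformly as $\nu\to\infty$. So the whole polygon is admissible if $\varepsilon=\varepsilon(d)\le\varepsilon_2/2$ is small. Its length in $\dot H^{s_c}$ is $\lesssim\delta+\sum_{\mu>\lambda}\varepsilon/\mu\lesssim\delta$. Summing \eqref{seg} over the edges proves (b), even with $2\varepsilon$ in place of $\varepsilon$. \qed

\subsection*{Proof of Theorem \ref{main}(c)}

Fix $\sigma\ge d/2$ and put $s=\sigma-1$. Call a bounded family in $\dot H^\sigma$ \emph{tight} if $\|f_{>\lambda}\|_{\dot H^\sigma}\to0$ as $\lambda\to\infty$, uniformly over the family. A Cauchy sequence in $X^\sigma$ is tight. Conversely, a tight sequence that is Cauchy in $\dot H^{s_c}$ is Cauchy in $X^\sigma$, by Bernstein's inequality.

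Let $\mathcal D=\{f\in H_Q^\infty:\|f\|_B\le2\varepsilon\}$, and let $\phi_0^{(n)}\in\mathcal D$ be Cauchy in $X^\sigma$. By \eqref{mos} and Young's inequality, the corresponding quantities $E_s^0(\Lambda)$ tend to $0$ as $\Lambda\to\infty$, uniformly in $n$. Inequality \eqref{tail} holds for all $\Lambda$ above a threshold independent of $n$ and $T$. Hence the number
\[
\ell=\lim_{\Lambda\to\infty}\ \sup_{n,T}E_s(\Lambda),
\]
which is finite by \eqref{sob}, satisfies $\ell\le\ell/2$. So $\ell=0$, and the family $\{S\phi_0^{(n)}(t)\}_{n,t}$ is tight. Together with (b), this shows that $S\phi_0^{(n)}$ is Cauchy in $Q+C_b(\R;X^\sigma)$. Thus $S$ preserves Cauchy sequences, and it extends continuously to the closure of $\mathcal D$ in $Q+X^\sigma$.

It remains to show that this closure contains every $S^2$-valued $f\in Q+X^\sigma$ with $\|f\|_B\le\varepsilon$. Put
\[
f^{(n)}=f_{\le2^n}-(f-Q)_{\le2^{-n}}\in Q+H^\infty .
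\]
Then $f^{(n)}\to f$ in $X^\sigma$ and $\|f^{(n)}\|_B\le\varepsilon$. Also $\|(f-Q)_{\le2^{-n}}\|_\infty\lesssim2^{-n}\|f\|_{\dot H^{s_c}}$, so \eqref{near} shows that $f^{(n)}$ is admissible for large $n$. The maps $\pi(f^{(n)})\in H_Q^\infty$ are Cauchy in $\dot H^{s_c}$ by \eqref{pi}, and tight by \eqref{mos}. Hence they converge in $Q+X^\sigma$. The limit is $\pi(f)=f$, because $\pi$ is Lipschitz and $\dot H^{s_c}\subset L^d$. Convergence in $X^\sigma$ implies convergence in $B$, so $\pi(f^{(n)})\in\mathcal D$ for large $n$. This completes the proof. \qed

\medskip
The extended solutions satisfy $\partial_t\phi=\partial_j(\phi\times\partial_j\phi)$ in the sense of distributions, since convergence in $X^{d/2}$ implies convergence of $\phi-Q$ and $\nabla\phi$ in $L^d$.

\end{document}
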